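\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\MM}{\mathcal M}
\newcommand{\BM}{\overline{\mathcal M}}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\Hyp}{\overline{\mathcal{H}yp}}
\newcommand{\BF}{\overline{\mathcal F}}
\newcommand{\BH}{\overline{\mathcal H}}
\newcommand{\bbP}{\mathbb P}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Subcanonical points in genus three and four via Wronskians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Tarasca determined the classes of three loci of codimension two in moduli spaces of stable curves: marked hyperelliptic Weierstrass points and marked hyperflexes in genus three, and non-hyperelliptic curves with an even subcanonical point in genus four. We give a short proof of all three formulae in the Chow ring. It uses Porteous' formula for one bundle in genus three, and the adjunction formula for the ramification divisor of one pencil in genus four. It needs no test surfaces and no prior knowledge of the Chow groups in codimension two.
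\end{abstract}

\maketitle

\section{Introduction}

When a holomorphic differential on a smooth curve $C$ has all its zeros at one point $p$, one says that $p$ is \emph{subcanonical}. Such pairs $(C,p)$ form the projectivized minimal stratum of Abelian differentials. Its components are distinguished by hyperellipticity and by the parity of $h^0((g-1)p)$ (\cite{KZ}).

In genus three there are two components: the locus $\mathcal{H}yp_{3,1}$ of Weierstrass points of hyperelliptic curves, and the locus $\mathcal F_{3,1}$ of hyperflexes of plane quartics. In genus four, the even non-hyperelliptic component projects onto the locus $\mathcal H_4^+\subset\MM_4$ of non-hyperelliptic curves having an even theta characteristic of the form $\OO(3p)$. The next two theorems are the main results of Chen and Tarasca in \cite{CT}.

\begin{thm}\label{thm3}
In $A^2(\BM_{3,1})$ one has
\begin{align*}
[\Hyp_{3,1}]={}&\psi(18\lambda-2\delta_0-9\delta_{1,1}-6\delta_{2,1})-\lambda\left(45\lambda-\tfrac{19}{2}\delta_0-24\delta_{2,1}\right)\\
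&-\tfrac12\delta_0^2-\tfrac52\delta_0\delta_{2,1}-3\delta_{2,1}^2,\\
[\BF_{3,1}]={}&\psi(77\lambda-3\psi-8\delta_0-42\delta_{1,1}-19\delta_{2,1})-\lambda\left(338\lambda-\tfrac{137}{2}\delta_0-146\delta_{2,1}\right)\\
&-\tfrac72\delta_0^2-\tfrac{31}{2}\delta_0\delta_{2,1}-3\delta_{1,1}^2-20\delta_{2,1}^2+3\kappa_2.
\end{align*}
\end{thm}

\begin{thm}\label{thm4}
In $A^2(\BM_4)$ one has
\begin{align*}
[\BH_4^+]={}&2448\lambda^2-542\lambda\delta_0-1608\lambda\delta_1+276\lambda\delta_2+32\delta_0^2+178\delta_0\delta_1\\
&+336\delta_1^2+276\delta_1\delta_2+576\delta_2^2-4\delta_{00}-60\gamma_1+12\delta_{01a}-144\delta_{1|1}.
\end{align*}
\end{thm}

In \cite{CT}, the first class is pulled back from the class of the hyperelliptic locus in $\BM_4$, found by virtual localization in \cite{FP}. The other two are extracted from intersections of pairs of divisors. That proof uses ten test surfaces, enumerative counts on them, and a basis of $R^2(\BM_{3,1})$ built from the known Betti numbers and Getzler's calculations on $\BM_{2,2}$. General methods for spin components of strata have since appeared. Wong gives an algorithm, run by computer, which reconstructs their cohomology classes from the boundary of the space of multi-scale differentials (\cite{Wo}). Holmes, Politopoulos and Sauvaget treat these classes in the Chow ring, together with spin double ramification cycles (\cite{HPS}). These methods reach much further than ours, with much more machinery.

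Here the two theorems are deduced from classical formulae, with each multiplicity found by a local computation. In genus three, we evaluate a twist of the Hodge bundle on jets of length $2$, $3$ and $4$. This gives three linear equations for $[\Hyp_{3,1}]$, $[\BF_{3,1}]$ and one boundary class. In genus four, $\BH_4^+$ is a divisor inside the theta-null divisor, along which two ramification points of the half-canonical pencil collide. We cut it out by the discriminant of the Wronskian divided by the square of the resultant. The hyperelliptic locus cancels in this quotient, so its class is not needed.

Several ingredients come from earlier work. Twisted Wronskians were used by Cukierman (\cite{Cu}). The closest precedent for \S\ref{genus3} is Esteves' computation of the hyperelliptic divisor in $\BM_3$ by a twist and Porteous' formula (\cite{Es}). The contribution $1$ of a node in Proposition \ref{loci} appears there, and the contribution $5$ is a case of the automatic degeneracy of Patel and Swaminathan (\cite{PS}). Lemma \ref{kappa} is proved by Mumford's method (\cite{Mu}). The plan of \S\ref{genus4} imitates the treatment of hyperelliptic curves by Cornalba and Harris (\cite{CH}), with bases chosen as in the theory of limit linear series (\cite{EH}). Formula \eqref{v} parallels Farkas' computation of the theta-null class on spin moduli (\cite{Fa}). The boundary of the theta-null divisor is also examined in \cite[\S 6.1]{CT}.

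We list the known results that we use in \S\ref{prelim}. Theorems \ref{thm3} and \ref{thm4} are then proved, independently of each other, in \S\ref{genus3} and \S\ref{genus4}.

\vskip4pt
\noindent{\bf Notation.}
We follow \cite{CT}. On $\BM_{3,1}$, the divisor $\delta_{i,1}$ has the marked point on the component of genus $i$, and $\kappa_2-\psi^2$ is the pull-back of $\kappa_2$ from $\BM_3$. On $\BM_4$, the classes $\delta_{00}$, $\delta_{01a}$ and $\delta_{1|1}$ are those of the closed strata of irreducible two-nodal curves, curves with a rational nodal tail, and curves with two elliptic tails. The stratum $\Gamma_i$, of class $\gamma_i$, has general member formed by two components meeting twice, one of them unmarked of genus $i$.

Classes are taken on stacks, with rational coefficients. We work over $\mathbb C$. As all cycles are defined over $\overline{\mathbb Q}$, the theorems follow over any algebraically closed field of characteristic zero.

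\section{Differentials on degenerating curves}\label{prelim}

\subsection{Classical formulae}\label{known}
On $\BM_g$ one has $\kappa_1=12\lambda-\delta$, where $\delta$ is the total boundary, and $c_2(\mathbb E)=\lambda^2/2$ for the Hodge bundle $\mathbb E$. Moreover $\psi=\lambda=\delta_0/12$ on $\BM_{1,1}$, and $10\lambda=\delta_0+2\delta_1$ on $\BM_{2,1}$ (\cite{Mu}). The Weierstrass divisor in $\BM_{2,1}$, the hyperelliptic divisor $\Hyp_3\subset\BM_3$, and the closure $\Theta\subset\BM_4$ of the divisor of curves with an effective even theta characteristic have classes
\[
3\psi-\lambda-\delta_1,\qquad 9\lambda-\delta_0-3\delta_1,\qquad 34\lambda-4\delta_0-14\delta_1-18\delta_2
\]
respectively (\cite{Cu,HM,Te}).

The stack $\Hyp_3$ is smooth and has three boundary divisors: irreducible curves, $\Gamma_1$, and curves of genus two with an elliptic tail at a Weierstrass point. The last one is cut out transversally by $\delta_1$. The classes $\xi_0,\xi_1$ of the first two satisfy $\delta_0=\xi_0+2\xi_1$ and $28\lambda=3\xi_0+8\xi_1+8\delta_1$ on $\Hyp_3$ (\cite{CH}; see also \cite{Co2}). Therefore
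\begin{equation}\label{CH}
\gamma_1=[\Hyp_3]\cdot\left(14\lambda-\tfrac32\delta_0-4\delta_1\right)\in A^2(\BM_3).
\end{equation}

The substack of $\MM_{g,1}$ defined by $(2g-2)p\sim K$ is smooth (\cite[Theorem 1.1]{Po}). For $k>0$, the locus in $\MM_{g,2}$ defined by $(2g-2+k)p\sim K+kq$ has dimension at most $2g-1$ (see \cite{FaP}). Finally, if a family of smooth curves of genus $g$ over a local scheme is a double cover of $\bbP^1$, then its canonical bundle is the pull-back of $\OO(g-1)$.

\subsection{Expansions at a node}
Near a node $xy=t$ in a family of curves, a section of the dualizing sheaf $\omega$ has the form
\begin{equation}\label{diff}
\Big(\sum_{n\ge0}\alpha_nx^n+\sum_{n\ge1}\beta_ny^n\Big)\frac{dx}{x}
=-\Big(\sum_{n\ge0}\alpha_nt^ny^{-n}+\sum_{n\ge1}\beta_ny^n\Big)\frac{dy}{y},
\end{equation}
where $\alpha_n,\beta_n$ are functions on the base. For a global section and a separating node, $\alpha_0=0$. We write $\partial=x\partial_x-y\partial_y$ for the vector field dual to $dx/x$.

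We use Cornalba's spin curves (\cite{Co1}). A spin curve over a stable curve $C$ is determined by a set of \emph{exceptional} nodes and a square root of $\omega_{\widetilde C}$ on the partial normalization $\widetilde C$ at these nodes. One inserts a $\bbP^1$ at each exceptional node and extends the root to a line bundle $\eta$ of degree one on it. This does not change the space of sections, and the parity of $h^0(\eta)$ is constant in families. Separating nodes are always exceptional.

The universal deformation $U$ of a spin curve is obtained from that of $C$ by setting $t=\tau^2$ at each exceptional node. Changing the sign of $\eta$ on connected components of $\widetilde C$ acts on $U$ by the corresponding sign changes of the $\tau$'s. The quotients of the various $U$ by these actions form the space of spin structures over the deformation space of $C$.

At an exceptional node, the direct image of $\eta$ on the stable model is generated by sections $e_x,e_y$ with $e_x^2=dx$, $e_y^2=-dy$ and $ye_x=\tau e_y$. So a section of $\eta$ has the form
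\begin{equation}\label{spin}
\sum_{n\ge0}\alpha_nx^ne_x+\sum_{n\ge0}\beta_ny^ne_y
=\Big(\sum_{n\ge0}\alpha_n\tau^{2n+1}y^{-n-1}+\sum_{n\ge0}\beta_ny^n\Big)e_y.
\end{equation}

\section{The loci of Weierstrass points and hyperflexes in \texorpdfstring{$\BM_{3,1}$}{M31}}\label{genus3}

Removing a closed subset of codimension three does not change $A^2$. We do so freely, and in particular consider only curves with at most two nodes. Put $\mu=5\lambda-\frac12\delta_0-\delta_1$ on $\BM_3$. On $\BM_{3,1}$ we abbreviate
\[
a=\delta_{1,1},\quad b=\delta_{2,1},\quad \Lambda=\lambda+b,\quad \mu=5\lambda-\tfrac12\delta_0-a-b,\quad h=9\lambda-\delta_0-3a-3b.
\]
Thus $\mu$ and $h$ are pull-backs under the forgetful map $f\colon\BM_{3,1}\to\BM_3$.

\subsection{A formula for \texorpdfstring{$\kappa_2$}{kappa2}}
Let $\iota\colon\BM_{2,1}\times\BM_{1,1}\to\BM_3$ be the gluing map. Classes from the first factor carry one prime, and those from the second carry two.

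\begin{lem}\label{kappa}
One has $\iota^*\mu=\psi'$, and $\kappa_2=\mu(2\lambda+\delta_1)+\iota_*\lambda''$ in $A^2(\BM_3)$.
\end{lem}

\begin{proof}
The first identity follows from $\iota^*\delta_1=\delta_1'-\psi'-\lambda''$ and \S\ref{known}. For the second, regard $f$ as the universal curve. By \eqref{diff}, the zero scheme of the evaluation map $f^*\mathbb E\to\omega$ is the reduced locus $\Sigma\cong\BM_{2,1}\times\BM_{1,1}$ of separating nodes. On $\Sigma$ the bundle $\omega$ is trivial, and the normal bundle has first Chern class $-\psi'-\lambda''$. By the excess intersection formula, $c_3(f^*\mathbb E^\vee\otimes\omega)$ is the push-forward from $\Sigma$ of $\psi'+\lambda''-\lambda$. Applying $f_*$ gives
\[
\kappa_2-\lambda\kappa_1+2\lambda^2=(\mu-\lambda)\delta_1+\iota_*\lambda''.
\]
Now substitute $\kappa_1=12\lambda-\delta_0-\delta_1$.
\end{proof}

The universal curve pulled back by $\iota$ has two components, which meet along $\Sigma$ and give the gluing maps
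\[
j_1\colon\BM_{2,2}\times\BM_{1,1}\to\BM_{3,1},\qquad j_2\colon\BM_{2,1}\times\BM_{1,2}\to\BM_{3,1}.
\]
Their images have classes $b$ and $a$. For both maps the normal bundle is $N=-\psi'-\lambda''-\Sigma$. On the source of the embedding $j_2$ we have $\psi=\lambda''+\Sigma$ and $b=\delta_1'+\Sigma$, so that
\begin{equation}\label{restr}
N=a,\qquad \mu=\psi'=-a-\psi,\qquad \lambda'+\delta_1'=\Lambda-\psi.
\end{equation}
In particular
\begin{equation}\label{rel}
\left(5\lambda-\tfrac12\delta_0-b\right)a=(\mu+a)a=-\psi a\in A^2(\BM_{3,1}).
\end{equation}

\subsection{A twist of the Hodge bundle}
By a \emph{tail} of $(C,p)$ we mean a connected subcurve $T$, not containing $p$, which meets the rest of $C$ at a single node $q=q_T$. In the universal curve $\pi\colon\mathcal C\to\BM_{3,1}$, let $T_i$ be the divisor swept out by the tails of arithmetic genus $i$. Set
\[
\EE=\pi_*\,\omega(T_1+2T_2).
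\]
This sheaf is reflexive of rank three, so we may assume that it is locally free. Let $W_2$ be the closure of the locus of curves with a tail of genus two attached at a Weierstrass point.

\begin{lem}\label{bundle}
One has
\[
c_1(\EE)=\Lambda+3a,\qquad 2\ch_2(\EE)=\kappa_2-\psi^2-2\mu\Lambda+a(4\Lambda-2\psi+8a).
\]
Outside $\Gamma_1\cup\Gamma_2\cup W_2$, restriction to the component $Y$ containing $p$ identifies the fiber of $\EE$ with
\begin{equation}\label{fiber}
H^0(\omega_Y)+\sum_{T\ \mathrm{maximal\ tail}}H^0\big(\omega_Y((g_T+1)q_T)\big).
\end{equation}
\end{lem}

\begin{proof}
Put $L_0=\omega$, $L_1=L_0(T_1)$, $L_2=L_1(T_2)$ and $L_3=L_2(T_2)$. On a tail $T$ of genus two, let $A=\omega_T(T_1)$. This is $\omega_T$ if $T$ is irreducible. If $T$ consists of two elliptic curves meeting at $r$, it is $\OO(2r)$ on the one containing $q$ and trivial on the other. In both cases $|A|$ is a pencil without base points. Since $\OO(T_i)$ restricts to $N(-q)$ on $T_i$, the three quotients $\pi_*L_i/\pi_*L_{i-1}$ embed in the direct images under $j_1,j_2,j_2$ of the bundles with fibers
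\begin{equation}\label{quot}
H^0(\omega_T)\otimes N,\qquad H^0(A)\otimes N,\qquad H^0(A(-q))\otimes N^2.
\end{equation}

We claim that these embeddings are onto. Work near a curve $C=C'\cup_qT$ with $T$ a maximal tail, and omit the twists along tails disjoint from $T$. For $k\geq1$ the bundle $\omega_{C'}(kq)$ has $g_{C'}+k-1$ sections, and they all vanish at $q$ exactly when $k=1$. It follows that each $L_i$ has exactly three sections on $C$, so $\pi_*L_i$ commutes with base change. After trivializing $N$, a local section of the $i$-th bundle in \eqref{quot} is a section of $L_{i-1}$ on a family of tails which vanishes at the node. Extend it by zero to the rest of the curve, lift it off the boundary divisor, and divide by the equation of that divisor. The result is the required section of $L_i$.

Outside $W_2$, the bundle $L_3|_T$, which is $\OO_T$ or $A(-q)$, has a section not vanishing at $q$. Hence every section of $L_3|_{C'}=\omega_{C'}((g_T+1)q)$ comes from $\EE$. Outside $\Gamma_1\cup\Gamma_2$, the curve is the union of $Y$ and its maximal tails, so \eqref{fiber} has dimension three. This proves the last assertion.

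The first step of the filtration, applied in genus two, shows that $H^0(A)$ has first Chern class $\lambda'+\delta_1'$. So $H^0(A(-q))$ has class $\lambda'+\delta_1'-\psi'$. For a bundle $G$ of rank $r$ one has $\ch(j_{i*}G)=j_{i*}(r+c_1(G)-rN/2+\cdots)$. As $\ch_2(\mathbb E)=0$, we get $c_1(\EE)=\lambda+b+3a$ and
\[
2\ch_2(\EE)=j_{1*}(\lambda''-\Sigma-\psi')+j_{2*}\big(4(\lambda'+\delta_1')-2\psi'+5N\big).
\]
Since $f^*\iota_*\lambda''=j_{1*}(\lambda''-\Sigma)+j_{2*}(\lambda''+\Sigma)$, Lemma \ref{kappa} and \eqref{rel} turn the first term into
\[
\kappa_2-\psi^2-\mu(2\lambda+a+b)-\psi a-\mu b=\kappa_2-\psi^2-2\mu\Lambda+a^2.
\]
By \eqref{restr}, the second term is $a(4\Lambda-2\psi+7a)$.
\end{proof}

\subsection{Three degeneracy loci}
Let $J_k=\pi_*(\omega/\omega(-kp))$, so that $c(J_k)=\prod_{i=1}^k(1+i\psi)$. Let $D_k$ be the scheme where the evaluation map $\EE\to J_k$ does not have maximal rank. Then $D_3$ is the zero scheme of the Wronskian, and it contains the supports of $D_2$ and $D_4$.

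\begin{prop}\label{loci}
The schemes $D_2$ and $D_4$ have codimension two, and
\begin{align*}
[D_2]&=[\Hyp_{3,1}]+\gamma_2,\\
h\cdot[D_3]&=3[\Hyp_{3,1}]+\gamma_1+[W_2],\\
[D_4]&=[\Hyp_{3,1}]+[\BF_{3,1}]+5\gamma_2+\gamma_1+[W_2].
\end{align*}
\end{prop}

\begin{proof}
\emph{Smooth curves.} Here $D_4$ is defined by $4p\sim K$, so it is the reduced union of $\mathcal{H}yp_{3,1}$ and $\mathcal F_{3,1}$. Over the scheme $D_2$, the bundle $\OO(2p)$ defines a double cover of $\bbP^1$. Hence $D_2$ is a subscheme of $D_4$, and it equals $\mathcal{H}yp_{3,1}$. On a hyperelliptic curve, the Wronskian vanishes to order three at the eight Weierstrass points and nowhere else.

\emph{The boundary outside $\Gamma_1\cup\Gamma_2\cup W_2$.} The space \eqref{fiber} does not depend on $p\in Y$, so its Wronskian is nonzero at a general $p$. (If $Y$ is a rational bridge, all positions of $p$ are equivalent.) Hence $D_3$ contains no further stratum of codimension at most two, and no further boundary divisor of $f^{-1}(\Hyp_3)$.

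It remains to bound $D_2$ and $D_4$ among curves with one node. There \eqref{fiber} is the complete series $|K+Q|$ on the normalization of $Y$, where $Q=q_1+q_2$ or $2q$ in genus two, and $Q=3q$ in genus one. In genus one neither locus occurs. In genus two they are given by $Q\sim2p$ and $Q\sim 4p-K$, with $p\notin Q$. Either condition determines $Q$ from the pointed curve, except at finitely many $p$ on each curve, where $Q$ moves in a pencil. This leaves at most four moduli, which is codimension three.

\emph{Along $\Gamma_1$ and $W_2$.} At a general point of either locus, $Y$ is elliptic. Put $Q=q_1+q_2$ on $\Gamma_1$ and $Q=2q$ on $W_2$. The bundle $\EE$ has a local basis $\sigma_1,\sigma_2,\sigma$ such that $\sigma_1,\sigma_2$ restrict to a basis of $H^0(\omega_Y(Q))$ and $\sigma|_Y=0$. As $p$ is general, this point is not in $D_2$. We claim that the derivative of $\sigma|_Y$ maps the normal plane of the locus isomorphically onto
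\[
H^0(\omega_Y(2Q))/H^0(\omega_Y(Q)).
\]

We use \eqref{diff}, with $y$ the coordinate on $Y$. On $\Gamma_1$, the coefficient $\alpha_1$ of $\sigma$ is a unit at both nodes. So the derivative in the direction smoothing $q_i$ has a double pole at $q_i$ only. On $W_2$, expand the regular differential $t^2\sigma$. Modulo $t^2$ and poles of order at most two,
\[
\sigma=-(\alpha_2y^{-3}+\alpha_3ty^{-4})\,dy.
\]
For $t=0$, the restriction of $t^2\sigma$ to the tail is a nonzero differential vanishing at $q$. Hence $\alpha_3$ is a unit, and $\alpha_2$ has a simple zero as $q$ moves through the Weierstrass point. Thus $\alpha_2,t$ are normal coordinates, and the claim follows.

For general $p$ the map $H^0(\omega_Y(2Q))\to J_4$ is an isomorphism, so $D_4$ has multiplicity one. The divisor $f^{-1}(\Hyp_3)$ is smooth here and contains the locus, so it singles out a normal direction, which does not depend on $p$. The derivative of $\sigma$ in this direction is linearly independent of $\sigma_1,\sigma_2$. The Wronskian of the three is then nonzero at a general $p$, so $D_3\cap f^{-1}(\Hyp_3)$ also has multiplicity one.

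\emph{Along $\Gamma_2$.} This locus is not contained in $f^{-1}(\Hyp_3)$. Its general point is the node of a general nodal plane quartic in the universal curve $f$. The functions $x,y$ at this node are normal coordinates to $\Gamma_2$. The field $\partial$ does not vanish on the smooth part of the rational bridge, so $1,\partial,\dots,\partial^{k-1}$ trivialize $J_k$. Divide by a differential with nonzero residue. On a transversal slice, $\EE$ then has a basis $1,u,v$ with
\[
u\equiv x+u_1x^2+u_2y^2,\qquad v\equiv y+v_1x^2+v_2y^2 \pmod{(xy)+(x,y)^3}.
\]
Here $u_2v_1\neq0$, since neither branch of the quartic has a flex at the node. The ideal of $D_2$ is $(\partial u,\partial v)=(x,y)$. The ideal of $D_4$ is generated by the maximal minors of the matrix obtained by applying $\frac12(\partial^2+\partial)$, $\frac12(\partial^2-\partial)$ and $\frac16(\partial^3-\partial)$ to $(u,v)$. Up to sign, their initial forms are
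\[
xy,\qquad x(v_1x^2-v_2y^2),\qquad y(u_1x^2-u_2y^2).
\]
By Nakayama's lemma the ideal is $(xy)+(x,y)^3$, which has colength five.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
Write $c=c_1(\EE)=\Lambda+3a$. Porteous' formula gives
\[
[D_2]=7\psi^2-3\psi c+c_2(\EE),\quad [D_3]=6\psi-c,\quad [D_4]=35\psi^2-10\psi c+c^2-c_2(\EE).
\]
By \S\ref{known} we have $[W_2]=ha$, so \eqref{CH} gives $\gamma_1+[W_2]=h(3\mu-\Lambda)$. The second equation of Proposition \ref{loci} and \eqref{rel} now yield
\[
[\Hyp_{3,1}]=h(2\psi-\mu-a)=(9\lambda-\delta_0-3b)\left(2\psi-5\lambda+\tfrac12\delta_0+b\right)-9\psi a,
\]
which is the first formula. Subtracting five times the first equation from the third, and using Lemma \ref{bundle}, we find
\begin{align*}
[\BF_{3,1}]&=4[\Hyp_{3,1}]-h(3\mu-\Lambda)+5\psi c-2c^2+6\ch_2(\EE)\\
&=h\left(8\psi-34\lambda+\tfrac72\delta_0+3a+8b\right)+(\lambda+b)(5\psi-32\lambda+3\delta_0+6a+4b)\\
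&\qquad+9\psi a+6a^2+3(\kappa_2-\psi^2).
\end{align*}
The terms without $a$ are those of the statement. The terms with $a$ add up to $a\big({-15\psi}-3a+27(5\lambda-\frac12\delta_0-b)\big)$, which equals $-42\psi a-3a^2$ by \eqref{rel}. \hfill$\square$

\section{The locus \texorpdfstring{$\BH_4^+$}{H4+}}\label{genus4}

A smooth non-hyperelliptic curve in $\Theta$ lies on a quadric cone, and its only effective even theta characteristic is its unique $\mathfrak g^1_3$. The equations
\begin{equation}\label{cone}
y^3+f_4(x)y+f_6(x)=0,
\end{equation}
with $f_i$ a binary form of degree $i$, give a smooth atlas for this open part of $\Theta$. The locus $\mathcal H_4^+$ is the divisor where the $\mathfrak g^1_3$ has a total ramification point, that is, where $f_4$ and $f_6$ have a common root.

\subsection{The boundary of \texorpdfstring{$\Theta$}{Theta}}

\begin{lem}\label{types}
Let $C$ be a general point of a boundary divisor of $\Theta$, and let $\eta$ be a limit on $C$ of effective even theta characteristics. Then $h^0(\eta)=2$, and $(C,\eta)$ is general in one of the following families.
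\begin{enumerate}
\item $C$ is irreducible with a non-exceptional node. Its normalization is a plane quartic, on which $\eta$ becomes $K-r$ and the branches of the node satisfy $K\sim 2r+q_1+q_2$.
\item $C$ is irreducible with an exceptional node. Its normalization is hyperelliptic, and $\eta$ restricts to the $\mathfrak g^1_2$.
\item $C\in\Gamma_1$, both nodes are exceptional, and $\eta$ is odd on both components.
\item $C$ has components of genus $3$ and $1$, and $\eta$ is odd on both. Its section on the first vanishes at the node.
\item $C$ has components of genus $3$ and $1$, and $\eta$ is even on both. The first is hyperelliptic, and $\eta$ restricts to the $\mathfrak g^1_2$.
\item $C$ has two components of genus $2$, and $\eta$ is odd on both. One of the two sections vanishes at the node.
\end{enumerate}
\end{lem}

\begin{proof}
We know that $h^0(\eta)$ is even and positive, and that $C$ depends on seven moduli.

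Suppose that $C$ is irreducible with one node. If the node is exceptional, we get (2). Otherwise $\eta$ pulls back to a $\mathfrak g^1_3$ in genus three, hence to $K-r$ with $K\sim2r+q_1+q_2$. On a hyperelliptic curve this forces $q_1,q_2$ to be conjugate, which leaves six moduli. So we get (1).

Suppose that $C$ has two smooth components and one node. If $\eta$ is even on both, we get (5). If it is odd on both, then $h^0(\eta)=2$, so all sections extend along a smoothing in $\Theta$. Take a section $s$ which is nonzero on both components, and expand it as in \eqref{spin}. The constant term $2\sum\alpha_n\beta_n\tau^{2n+1}$ of the differential $s^2$ is zero, so $\alpha_0\beta_0$ vanishes on the central fiber. This gives (4) and (6). Each of the five families found so far has exactly seven moduli.

Otherwise $C$ is general in a stratum of codimension two. On $\Gamma_1$, either both nodes are exceptional, which gives (3), or neither is. In the latter case $\eta$ has degree one on the elliptic component, so its sections are determined on the other component. There $\eta^2=K+q_1+q_2\neq2K$, whence $h^0(\eta)\le1$, a contradiction.

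To exclude the other six strata, let $j\colon\BM_{2,1}\to\BM_4$ attach a general pointed curve of genus two. By the argument for two smooth components, $j^{-1}(\Theta)$ meets $\MM_{2,1}$ only in the Weierstrass divisor. Moreover
\[
j^*[\Theta]=34\lambda-4\delta_0-14\delta_1+18\psi=6(3\psi-\lambda-\delta_1).
\]
Since $\psi,\delta_0,\delta_1$ are independent, $j^{-1}(\Theta)$ is exactly the closure of the Weierstrass divisor. This closure misses the marked rational bridge joining two rational nodal tails, because Weierstrass points in genus two do not tend to a separating node. The image of that curve under $j$ is therefore not in $\Theta$. But it lies in every closed stratum of codimension two other than $\Gamma_1$.
\end{proof}

Let $B_0,B_1\subset\BM_4$ be the closures of the loci of types (2) and (5). In both, the points over the node are arbitrary points of the hyperelliptic curve.

\begin{lem}\label{mult}
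The cycle $\Theta\cdot\delta_0$ has multiplicity $2$ along $B_0$ and $12$ along $\Gamma_1$. The cycle $\Theta\cdot\delta_1$ has multiplicity $3$ along $B_1$.
\end{lem}

\begin{proof}
On the deformation space $U$ of a spin curve of type (2), (3) or (5), the cohomology of $\eta$ is computed by a $2\times2$ matrix vanishing at the origin. By parity, all its entries vanish on the hypersurface $\Theta_U$ where its determinant does. Hence, if some section of $\eta$ fails to extend along a tangent vector, then $\Theta_U$ is smooth and transversal to that vector.

In types (2) and (5), this applies to a vector which preserves the node and is transversal to the hyperelliptic locus in genus three. In type (3) it applies to each $\partial/\partial\tau_i$. Indeed, suppose that the section supported on one component extended. By \eqref{spin}, its derivative on the other component would have a simple pole at the $i$-th node and no other pole. Multiplying by the holomorphic section there would contradict the residue theorem. So in all three types, $\Theta_U$ is transversal to each divisor $\tau=0$.

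In types (2), (3), (5) there are respectively $1$, $6$, $3$ choices of $\eta$. They give the distinct branches of $\Theta$, since a general curve in $\Theta$ has only one effective even theta characteristic. The map from $\Theta_U$ to its branch has degree $1$, $2$, $2$, because of the sign changes. The equation $\prod\tau_i^2$ of the boundary vanishes on $\Theta_U$ to order $2$, $4$, $2$. The multiplicities are thus $2$, $\,6\cdot4/2$ and $3\cdot2/2$.
\end{proof}

\subsection{A relation among divisors on \texorpdfstring{$\Theta$}{Theta}}
Choose a normal variety $S$, finite and surjective over $\Theta$, carrying a family of spin curves that extends the effective even theta characteristic. We freely remove subsets of codimension two from $S$. Let $H\subset S$ be the closure of the pull-back of the divisor $\mathcal H_4^+$. Split the pull-backs of the boundary divisors according to the types in Lemma \ref{types}:
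\[
\delta_0=\varepsilon_1+\varepsilon_2+\varepsilon_3,\qquad\delta_1=\varepsilon_4+\varepsilon_5,\qquad\delta_2=\varepsilon_6.
\]

\begin{prop}\label{relation}
In $A^1(S)$ one has
\[
72\lambda=H+8\varepsilon_1+7\varepsilon_2+12\varepsilon_3+24\varepsilon_4+16\varepsilon_5+32\varepsilon_6.
\]
\end{prop}

\begin{proof}
Let $V=\pi_*\eta$, a bundle of rank two, and let $v=c_1(V)$. On the spin family $\eta^2=\omega(-E)$, where $E$ is supported on the exceptional curves, $\omega\cdot E=0$ and $\pi_*(E^2)=-(\delta-\varepsilon_1)$. The map $\eta\to\omega\otimes\eta^{-1}$ is bijective on the sections of each fiber, so $R^1\pi_*\eta=V^\vee$. By Grothendieck--Riemann--Roch,
\begin{equation}\label{v}
2v=\lambda+\tfrac12\pi_*\big(\eta\cdot(\eta-\omega)\big)=\lambda-\tfrac18(\kappa_1+\delta-\varepsilon_1)=-\tfrac12\lambda+\tfrac18\varepsilon_1.
\end{equation}

From now on we contract the exceptional curves, except in type (2). Near a prime divisor $P\subset S$, choose a basis $s_0,s_1$ of $V$. Regard $s_i^2$ as a section of $\omega$, and write
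\[
\tfrac12\dv(s_i^2)=G_i+Z_i,\qquad \dv\big(s_0^2\,d(s_1/s_0)\big)=R+Z,
\]
with $G_i,R$ horizontal and $Z_i,Z$ vertical. The second divisor, that of the Wronskian, is independent of the basis and has class $2\omega-v$. We shall see that $R$ is a relative Cartier divisor, and that $Z=Z_0+Z_1$ for a suitable basis. Local orders and intersection numbers are computed over a general arc transversal to $P$.

On a general fiber, the resultant of $s_0,s_1$, namely their Deligne symbol $\langle s_0,s_1\rangle$ (\cite[XIII.5]{ACG}), is multiplied by $\det^3$ under a change of basis. Thus $\langle s_0^2,s_1^2\rangle$ is a rational section of $\langle\omega,\omega\rangle\otimes(\det V)^{-12}$, and its order at $P$ is $4(G_0+Z_0)\cdot(G_1+Z_1)$. Hence
\begin{equation}\label{res}
\tfrac14\kappa_1-3v=\sum_P\left(G_0\cdot G_1+\tfrac12Z\cdot\omega-Z_0\cdot Z_1\right)P.
\end{equation}
By adjunction, the discriminant of $R\to S$ has class $\pi_*(R\cdot(R+\omega))$. Substituting $R=2\omega-v-Z$ gives
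\begin{equation}\label{adj}
6\kappa_1-30v=\sum_P\left(\ord\disc R+5Z\cdot\omega-Z^2\right)P.
\end{equation}
Subtract twice \eqref{res} from \eqref{adj} and use \eqref{v}. The result is
\begin{gather}
72\lambda=\tfrac{11}{2}\delta+\tfrac32\varepsilon_1+\sum_Pn_PP,\label{master}\\
n_P=\ord\disc R-2\,G_0\cdot G_1+\sum_{i=0,1}\left(4Z_i\cdot\omega-Z_i^2\right).\notag
\end{gather}
It remains to compute $n_P$. For a smooth fiber, $Z=Z_0=Z_1=0$. For a singular fiber, let $\ell=\ord t$ at a node $xy=t$ of the stable model.

\emph{Smooth non-hyperelliptic fibers.} The pencil has no base points, so only the discriminant contributes, and only over $\mathcal H_4^+$. At a general point of this locus, $f_4$ and $f_6$ in \eqref{cone} have one common root, which is simple for both. Locally $f_4=x$ and $f_6=(x-e)\cdot\text{unit}$, where $e$ is an equation of $\mathcal H_4^+$. On $R$ we have $x=-3y^2$, hence $e=y^2\cdot\text{unit}$. So these fibers contribute exactly $H$.

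\emph{Smooth hyperelliptic fibers.} Here $|\eta|=\mathfrak g^1_2+w$ with $w$ a Weierstrass point. In a suitable coordinate $z$ and trivialization near $w$, we can take
\[
s_0=z,\qquad s_1=c_0+c_2z^2+c_3z^3+\cdots,
\]
with $c_3$ a unit. Then $G_0\cdot G_1=\ord c_0$. Modulo $c_0$, the section $p=\{z=0\}$ is a base point, and $A=\eta(-p)$ defines a double cover of $\bbP^1$. So $A^3\cong\omega\cong A^2(2p)$, that is, $A\cong\OO(2p)$. The pencil is complete, so it contains $3p$, which means that $c_0$ divides $c_2$. The equation $-c_0+c_2z^2+2c_3z^3+\cdots=0$ of $R$ therefore reads $z^3=c_0\cdot\text{unit}$. The other nine points of $R$ on the fiber are simple. Hence $\ord\disc R=2\ord c_0$, and $n_P=0$.

\emph{Types (1) and (2).} The pencil has no base points, so $G_0\cdot G_1=0$. In type (1) it is the projection of a general quartic from a general point on it. In type (2) it is the $\mathfrak g^1_2$ on the hyperelliptic curve and has degree one on the exceptional curve $Y_0$. In both cases the ramification is simple, and no branch of a node is ramified. So near a node of our model, $R$ has equation $y=x\cdot\text{unit}$, and its discriminant has the order of $xy$. There is one node of order $\ell$ in type (1), and there are two of order $\ell/2$ in type (2). Thus $\ord\disc R=\ell$. In type (1) there are no vertical parts. In type (2), $Z=E=\frac\ell2Y_0$ and $Z_0=Z_1=\frac\ell4Y_0$, with $Y_0^2=-4/\ell$.

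\emph{Types (3)--(6).} Let $Y,Y'$ be the components, with coordinates $x,y$ at a node. Let $s\in V$ be nonzero on $Y$, with vanishing order $n$ at the node, and let $m$ be its order along $Y'$. Its leading term on $Y'$ is a section of $\eta|_{Y'}$ with poles only at the nodes. By \eqref{spin}, $m\le(n+\frac12)\ell$ and the pole has order at most $n+1$, and equality in one bound is equivalent to equality in the other. In that case $s=x^ne_x\cdot\text{unit}$ near the node, and we call $s$ \emph{sharp}. We claim that $V$ has a basis of sharp sections.

In types (3), (4), (6), lift the sections supported on $Y$ and $Y'$ to a basis $s_0,s_1$. If the leading term of $s_0$ on $Y'$ has no pole, we can increase $m$ by subtracting a multiple of $s_1$. As $m$ is bounded, we may assume that there is a pole. If $n=0$, then $s_0$ is sharp at that node. In type (3), the residue theorem for the product with $s_1|_{Y'}$ forces a pole at both nodes, so $s_0$ is sharp at both and they have the same $\ell$. If $n=1$, then $s_1|_{Y'}$ is nonzero at the node, so the residue theorem excludes a simple pole, and $s_0$ is again sharp. The same argument applies to $s_1$, with $Y$ and $Y'$ exchanged.

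In type (5), let $Y$ be the hyperelliptic component, and take $s_0,s_1$ with $n=0,1$. Every leading term on $Y'$ has a pole, since $h^0(\eta|_{Y'})=0$. So $s_0$ is sharp. A leading term of $s_1$ with a simple pole is proportional to that of $s_0$, and we remove it by subtracting a multiple of $s_0$. After finitely many steps $s_1$ is sharp.

For such a basis, $s_1/s_0$ is near each node a unit times $\tau/x$, $\tau/x^2$ or $x$, up to inversion. It follows that $Z=Z_0+Z_1$ and that $G_0,G_1,R$ avoid the nodes. On each component, the leading terms span a complete pencil without base points. It has degree two, except for
\[
|\eta+q_1+q_2|\ \text{ in type (3)},\qquad |\eta+q|\ \text{ in type (4)},\qquad |\eta+2q|\ \text{ in type (6)},
\]
on a component of genus $2$, $3$, $2$ respectively. None of these three contains a divisor $3p$. The first is a general series of degree three. In the other two we would have $p\neq q$ and $6p\sim K+2q$ or $6p\sim K+4q$. By \S\ref{known} this allows $5$ or $3$ moduli, while the pointed component has $6$ or $4$. Hence $G_0\cdot G_1=0$ and $R$ is \'etale over the arc.

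We collect the results, writing $Y_g$ for a component of genus $g$. In type (3), $Y_g\cdot\omega=2g$ and $Y_g^2=-2/\ell$. In types (4)--(6), $Y_g\cdot\omega=2g-1$ and $Y_g^2=-1/\ell$.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|cccccc}
\text{type}&(1)&(2)&(3)&(4)&(5)&(6)\\ \hline
Z_0/\ell&0&\frac14Y_0&\frac12Y_2&\frac12Y_3&\frac12Y_1&\frac12Y_2\\
Z_1/\ell&0&\frac14Y_0&\frac12Y_1&\frac32Y_1&\frac32Y_1&\frac32Y_2'\\
(\ord\disc R)/\ell&1&1&0&0&0&0\\ \hline
n_P/\ell&1&\frac32&13&\frac{37}2&\frac{21}2&\frac{53}2
\end{array}
\]
The divisor $\varepsilon_3$ has order $2\ell$, and the other $\varepsilon_i$ have order $\ell$. Substituting in \eqref{master} gives the statement.
\end{proof}

\subsection{Proof of Theorem \ref{thm4}}
By Proposition \ref{relation},
\[
H=8(9\lambda-\delta_0-3\delta_1-4\delta_2)+\varepsilon_2-4\varepsilon_3+8\varepsilon_5.
\]
Push forward to $\BM_4$ and divide by the degree of $S\to\Theta$. Lemma \ref{mult} gives
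\begin{equation}\label{compact}
[\BH_4^+]=8[\Theta](9\lambda-\delta_0-3\delta_1-4\delta_2)+2[B_0]-48\gamma_1+24[B_1].
\end{equation}
The loci $B_0$ and $B_1$ are the images of the pull-back of $\Hyp_3$ under the gluing maps from $\BM_{3,2}$ and $\BM_{3,1}\times\BM_{1,1}$, which have degrees two and one. Pushing forward $9\lambda-\delta_0-3\delta_1$ term by term, we obtain
\begin{align*}
[B_0]&=9\lambda\delta_0-2\delta_{00}-3(\delta_0\delta_1+\delta_0\delta_2-\delta_{01a}+2\gamma_1),\\
[B_1]&=9\left(\lambda\delta_1-\tfrac1{12}\delta_{01a}\right)-(\delta_0\delta_1-\delta_{01a})-3(\delta_1\delta_2+2\delta_{1|1}).
\end{align*}
So the right side of \eqref{compact} is
\begin{multline*}
2448\lambda^2-542\lambda\delta_0-1608\lambda\delta_1-2384\lambda\delta_2+32\delta_0^2+178\delta_0\delta_1+266\delta_0\delta_2\\
+336\delta_1^2+808\delta_1\delta_2+576\delta_2^2-4\delta_{00}-60\gamma_1+12\delta_{01a}-144\delta_{1|1}.
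\end{multline*}
The relation $10\lambda=\delta_0+2\delta_1$ on both factors of $\BM_{2,1}\times\BM_{2,1}$ gives $\delta_0\delta_2=10\lambda\delta_2-2\delta_1\delta_2$. Substituting it yields the stated formula. \hfill$\square$

\begin{rem}
The local computations admit an independent check. The term $G_0\cdot G_1$ in \eqref{res} is nonzero only at smooth hyperelliptic fibers. So \eqref{v} and \eqref{res} show that
\[
[\Theta]\left(\tfrac{15}{4}\lambda-\tfrac7{16}\delta_0-\tfrac32\delta_1-\tfrac52\delta_2\right)-\tfrac18[B_0]-\tfrac{15}4\gamma_1-\tfrac32[B_1]
\]
is a multiple of $[\Hyp_4]$. On expanding, one finds ten times the class of \cite[Proposition 5]{FP}, as recorded in \cite{CT}. The factor matches the ten effective even theta characteristics of a hyperelliptic curve of genus four.
\end{rem}

\begin{thebibliography}{ACG}

\bibitem[ACG]{ACG} E.~Arbarello, M.~Cornalba, and P.~Griffiths, \emph{Geometry of algebraic curves, Volume II}, Springer, 2011.

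\bibitem[CT]{CT} D.~Chen and N.~Tarasca, \emph{Loci of curves with subcanonical points in low genus}, arXiv:1501.02235.

\bibitem[Co1]{Co1} M.~Cornalba, \emph{Moduli of curves and theta-characteristics}, in: Lectures on Riemann surfaces (Trieste, 1987), World Scientific, 1989, 560--589.

\bibitem[Co2]{Co2} M.~Cornalba, \emph{The Picard group of the moduli stack of stable hyperelliptic curves}, arXiv:math/0605531.

\bibitem[CH]{CH} M.~Cornalba and J.~Harris, \emph{Divisor classes associated to families of stable varieties, with applications to the moduli space of curves}, Ann. Sci. \'Ecole Norm. Sup. 21 (1988), 455--475.

\bibitem[Cu]{Cu} F.~Cukierman, \emph{Families of Weierstrass points}, Duke Math. J. 58 (1989), 317--346.

\bibitem[EH]{EH} D.~Eisenbud and J.~Harris, \emph{Limit linear series: basic theory}, Invent. Math. 85 (1986), 337--371.

\bibitem[Es]{Es} E.~Esteves, \emph{The stable hyperelliptic locus in genus 3: an application of Porteous formula}, arXiv:1310.5561.

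\bibitem[FP]{FP} C.~Faber and R.~Pandharipande, \emph{Relative maps and tautological classes}, J. Eur. Math. Soc. 7 (2005), 13--49.

\bibitem[Fa]{Fa} G.~Farkas, \emph{The birational type of the moduli space of even spin curves}, Adv. Math. 223 (2010), 433--443.

\bibitem[FaP]{FaP} G.~Farkas and R.~Pandharipande, \emph{The moduli space of twisted canonical divisors}, J. Inst. Math. Jussieu 17 (2018), 615--672.

\bibitem[HM]{HM} J.~Harris and D.~Mumford, \emph{On the Kodaira dimension of the moduli space of curves}, Invent. Math. 67 (1982), 23--88.

\bibitem[HPS]{HPS} D.~Holmes, G.~Politopoulos, and A.~Sauvaget, \emph{DR cycles and strata of differentials with spin parity}, arXiv:2509.03650.

\bibitem[KZ]{KZ} M.~Kontsevich and A.~Zorich, \emph{Connected components of the moduli spaces of Abelian differentials with prescribed singularities}, Invent. Math. 153 (2003), 631--678.

\bibitem[Mu]{Mu} D.~Mumford, \emph{Towards an enumerative geometry of the moduli space of curves}, in: Arithmetic and geometry II, Progr. Math. 36, Birkh\"auser, 1983, 271--328.

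\bibitem[PS]{PS} A.~Patel and A.~Swaminathan, \emph{Inflectionary invariants for isolated complete intersection curve singularities}, arXiv:1705.08761.

\bibitem[Po]{Po} A.~Polishchuk, \emph{Moduli spaces of curves with effective $r$-spin structures}, Contemp. Math. 403 (2006), 1--20.

\bibitem[Te]{Te} M.~Teixidor i Bigas, \emph{The divisor of curves with a vanishing theta-null}, Compositio Math. 66 (1988), 15--22.

\bibitem[Wo]{Wo} Y.~M.~Wong, \emph{An algorithm to compute fundamental classes of spin components of strata of differentials}, arXiv:2211.16061.

\end{thebibliography}

\end{document}
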